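\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\At}{\widetilde{\mathcal{A}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Wrm}{\mathrm{W}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\Hbf}{\mathbf{H}}
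\newcommand{\Ybf}{\mathbf{Y}}
\newcommand{\GY}{\mathbf{GY}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dpr}[1]{\langle #1\rangle}
\newcommand{\ddpr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\toweakstar}{\overset{*}{\rightharpoonup}}
\newcommand{\restrict}{\mathbin{\llcorner}}
\newcommand{\proofstep}[1]{\textit{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\title[Young measure characterization without constant rank]{Characterization of generalized Young measures without the constant rank condition and up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the generalized Young measures generated by sequences of measures that asymptotically satisfy an arbitrary homogeneous linear PDE with constant coefficients. No constant rank condition is imposed, and concentrations on the $\Crm^1$ part of the boundary are allowed. The main point is that a Jensen-type inequality along exact solutions of the PDE persists along approximate ones. Two parts of the result are new already in BV: in the Jensen-type inequality the recession function may be replaced by any sublinear function dominating it on rank-one matrices, and the only constraint at the boundary is a linear condition on the barycenter. As applications, we describe the BV-Young measures on block-diagonal matrices and extend the vanishing mass theorem to operators of every order.
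\end{abstract}

\maketitle

\section{Introduction}

Kinderlehrer \& Pedregal~\cite{KP91,KP94} showed that the Young measures generated by gradients are those which satisfy Jensen's inequality for quasiconvex functions. Fonseca \& M\"uller~\cite{FM99} extended this duality to sequences constrained by a linear differential operator $\A$ of constant rank. Sequences that are merely bounded in mass may also concentrate, and are described by the generalized Young measures of~\cite{DM87,AB97}. For derivatives of BV-functions that do not concentrate at the boundary, these were characterized by Kristensen \& Rindler~\cite{KRi10}. A second proof, by localization, is due to Rindler~\cite[Theorem~1.1]{Rin14}, and it is this theorem that we set out to improve.

The BV-theorem has since been carried over to symmetric gradients~\cite{DPR17}, and then to operators of constant rank by Arroyo-Rabasa~\cite{AR21} and Kristensen \& Rai\c{t}\u{a}~\cite{KRa22}; see~\cite{Sen23,Sca26} for other compactifications. Without the constant rank condition, approximate solutions can no longer be projected onto nearby exact ones, and only special operators have been treated. The best known case is that of diagonal gradients in $\Lrm^p$, $p>1$, settled by M\"uller~\cite{Mul99} and Lee, M\"uller \& M\"uller~\cite{LMM11} with estimates for Haar projections. See also~\cite{CR26} for a recent lower semicontinuity result under a domination hypothesis.

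Boundary concentrations of gradients on $\Crm^1$ domains were characterized by Ba\'{\i}a, Kr\"omer \& Kru\v{z}\'{\i}k~\cite{BKK18}, in duality with a class of integrands defined through a variational inequality on a half-ball. The corresponding question for other operators is left open in~\cite{AR21}. Finally, Gennaioli \& Rindler~\cite{GR26} recently proved Bouchitt\'e's Vanishing Mass Conjecture, which describes concentrations in the absence of oscillations, for operators of first order.

The aim of this work is a characterization that covers all operators and includes the boundary. Throughout, $d\ge2$ and $\Omega\subset\R^d$ is a bounded Lipschitz domain. We denote by $\Gamma\subset\partial\Omega$ the set of points near which $\partial\Omega$ is of class $\Crm^1$, and by $n$ the outer unit normal on $\Gamma$. For Euclidean spaces $V,W$ and $k\ge1$ let
\[
 \A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha,\qquad
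 \Abb(\xi):=\sum_{|\alpha|=k}\xi^\alpha A_\alpha,\qquad
 \Lambda:=\bigcup_{\xi\ne0}\ker\Abb(\xi),
\]
with arbitrary linear maps $A_\alpha\colon V\to W$. The closed cone $\Lambda$ is the \textbf{wave cone}. For $g=(g_\alpha)_{|\alpha|=k}$ with $W$-valued components we set $\D g:=\sum_{|\alpha|=k}\partial^\alpha g_\alpha$. A Young measure belongs to $\Ybf_\A(\Omega)$ if it is generated by $V$-valued measures $v_j$ such that
\begin{equation}\label{eq:constraint}
 \A v_j=\D g_j\quad\text{in $\Omega$},\qquad\text{for measures $g_j$ with $|g_j|(\Omega)\to0$.}
\end{equation}
This is the counterpart for $p=1$ of the usual constraint $\A v_j\to0$ in $\Wrm^{-k,p}$.

The definition of quasiconvexity by $\Z^d$-periodic test fields~\cite{FM99} cannot be used in this generality. For instance, $\partial_1-\sqrt2\,\partial_2$ has oscillating solutions in $\R^2$, but its $\Z^2$-periodic solutions are constant. We therefore test with all \emph{exact} entire solutions.

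\begin{definition}\label{def:qc}
A Lipschitz function $h\colon V\to\R$ is \textbf{$\A$-quasiconvex} if
\[
 h(z)\le\liminf_{j\to\infty}\int\phi\,h(z+w_j)\dd x
\]
for all $z\in V$, all probability densities $\phi\in\Crm_c(\R^d)$, and all $(w_j)\subset\Crm^\infty(\R^d;V)$ with $\A w_j=0$ in $\R^d$ and $w_j\toweakstar0$ locally in the sense of measures.
\end{definition}

For operators of constant rank this is the usual notion, see Lemma~\ref{lem:periodic}. We call a function $q\colon V\to\R$ \textbf{sublinear} if it is convex and positively $1$-homogeneous, and we put $h^\#(z):=\limsup_{t\to\infty}h(tz)/t$. With the notation recalled in Section~\ref{sc:setup}, we prove:

\begin{theorem}\label{thm:main}
Let $\nu\in\Ybf(\Omega;V)$ satisfy $\lambda_\nu(\partial\Omega\setminus\Gamma)=0$. Then $\nu\in\Ybf_\A(\Omega)$ if and only if the following conditions hold:
\begin{itemize}
\item[(i)] $\A([\nu]\restrict\Omega)=0$ in $\Omega$.
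\item[(ii)] For $\Lcal^d$-almost every $x\in\Omega$,
\[
 h\bigl(\dpr{\id,\nu_x}+\dpr{\id,\nu_x^\infty}\lambda_\nu^a(x)\bigr)\le\dpr{h,\nu_x}+\dpr{q,\nu_x^\infty}\lambda_\nu^a(x)
\]
for all $\A$-quasiconvex $h$ and all sublinear $q$ with $q\ge h^\#$ on $\Lambda$.
\item[(iii)] $\Abb(n(x))\dpr{\id,\nu_x^\infty}=0$ for $\lambda_\nu$-almost every $x\in\partial\Omega$.
\end{itemize}
If $\Lambda$ spans $V$, then \textup{(ii)} may be replaced by
\begin{itemize}
\item[(ii$'$)] the same inequality with $h^\#$ in place of $q$, for all $\A$-quasiconvex $h$.
\end{itemize}
If in addition $\A$ has constant rank, then every such $\nu$ is generated by measures with $\A v_j=0$.
\end{theorem}

For gradients the statement takes the following form.

\begin{theorem}\label{thm:BV}
Let $\nu\in\Ybf(\Omega;\R^{m\times d})$ satisfy $\lambda_\nu(\partial\Omega\setminus\Gamma)=0$. Then $\nu$ is generated by the derivatives of a bounded sequence in $\BV(\Omega;\R^m)$ if and only if:
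\begin{itemize}
\item[(i)] $[\nu]\restrict\Omega=Du$ for some $u\in\BV(\Omega;\R^m)$.
\item[(ii)] For $\Lcal^d$-almost every $x\in\Omega$,
\[
 h(\nabla u(x))\le\dpr{h,\nu_x}+\dpr{q,\nu_x^\infty}\lambda_\nu^a(x)
\]
for all quasiconvex $h$ of linear growth and all sublinear $q$ with $q\ge h^\#$ on the matrices of rank one.
\item[(iii)] $\dpr{\id,\nu_x^\infty}\in\R^m\otimes n(x)$ for $\lambda_\nu$-almost every $x\in\partial\Omega$.
\end{itemize}
The equivalence remains true with $h^\#$ in place of $q$.
\end{theorem}

The theorem of~\cite{KRi10,Rin14} is the version with $h^\#$ and $\lambda_\nu(\partial\Omega)=0$. By the theorem of Kirchheim \& Kristensen~\cite{KK16} the convex envelope of $h^\#$ is an admissible $q$, so~(ii) sharpens the known inequality for every $h$. It does so even for convex $h$: if $h$ is the Frobenius norm, then $q$ may be the operator norm. Condition~(iii) reduces the family of nonlinear inequalities in~\cite{BKK18} to a linear constraint.

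The main task is the necessity of~(ii), that is, the passage from exact to approximate solutions. We first show by compactness that approximate solutions inherit the Jensen-type inequality on a bounded range of scales. By superposing independent random translates, we make the errors proportional to the energy carried by these scales. The errors can then be summed along a stopped martingale. A second argument moves the concentrations into the wave cone without altering the oscillations. Sufficiency in the interior is deduced from~\cite{AR21}, applied to an enlarged operator.

Some ingredients are borrowed. Lemma~\ref{lem:aligned} rests on the multiplier argument of De~Philippis \& Rindler~\cite{DPR16}. Testing concentrations with sublinear functions, and smoothing by a semigroup, both occur in~\cite{GR26}. The replacement of summands one at a time in Lemma~\ref{lem:relative} is Lindeberg's method. We do not decide whether a smaller class of exact solutions, such as the almost periodic ones, always suffices in Definition~\ref{def:qc}, and we do not treat concentrations on $\partial\Omega\setminus\Gamma$.

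Section~\ref{sc:setup} collects notation and the results we quote. Sections~\ref{sc:osc}, \ref{sc:conc} and~\ref{sc:bdry} contain the local analysis of oscillations, diffuse concentrations and boundary points. Both theorems are proved in Section~\ref{sc:proof}, and Section~\ref{sc:appl} gives the two applications.

\section{Setup}\label{sc:setup}

We write $B$ for the unit ball of $\R^d$, $S_V$ for the unit sphere of $V$, $\T^d=\R^d/\Z^d$, and $\|\cdot\|_1$ for the $\Lrm^1$-norm. The letter $C$ denotes constants that may change between occurrences.

\subsection{Young measures}

We use the framework of~\cite{KRi10,Rin14}. The separable Banach space $\Ebf(\Omega;V)$ consists of the continuous $f\colon\overline\Omega\times V\to\R$ for which $f(x,z)/(1+|z|)$ extends continuously to the sphere at infinity. Such an $f$ has a recession function $f^\infty(x,z)=\lim_{t\to\infty}f(x,tz)/t$. The integrands that are uniformly Lipschitz in $z$ are dense, and $\Ebf(V)$ denotes the subspace of $x$-independent integrands.

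A \textbf{Young measure} $\nu\in\Ybf(\Omega;V)$ consists of a finite positive measure $\lambda_\nu$ on $\overline\Omega$ and measurable families of probability measures $\nu_x$ on $V$ and $\nu_x^\infty$ on $S_V$, with $\int_\Omega\dpr{|\cdot|,\nu_x}\dd x<\infty$. Its action and its \textbf{barycenter} are
\begin{align*}
 \ddpr{f,\nu}&:=\int_\Omega\dpr{f(x,\cdot),\nu_x}\dd x+\int_{\overline\Omega}\dpr{f^\infty(x,\cdot),\nu_x^\infty}\dd\lambda_\nu(x),\\
 [\nu]&:=\dpr{\id,\nu_x}\,\Lcal^d\restrict\Omega+\dpr{\id,\nu_x^\infty}\,\lambda_\nu .
\end{align*}
We decompose $\lambda_\nu=\lambda_\nu^a\Lcal^d+\lambda_\nu^s$ with $\lambda_\nu^s$ singular. Finite measures $v_j=v_j^a\Lcal^d+v_j^s$ on $\Omega$ \textbf{generate} $\nu$ if
\[
 \int_\Omega f(x,v_j^a)\dd x+\int_\Omega f^\infty\Bigl(x,\frac{\mathrm{d}v_j^s}{\mathrm{d}|v_j^s|}\Bigr)\dd|v_j^s|\to\ddpr{f,\nu}\qquad\text{for all $f\in\Ebf(\Omega;V)$.}
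\]
Perturbations that vanish in total variation do not affect the limit. By a diagonal argument, the set of Young measures generated by $\A$-free measures is sequentially weakly* closed. The same holds for the set $\GY(\Omega;\R^{m\times d})$ of those generated by derivatives of bounded sequences in BV.

Let $\mu$ be a probability measure on $V$ with finite first moment, and $\sigma$ a finite positive measure on $S_V$. We call $(\mu,\sigma)$ a \textbf{homogeneous} Young measure for $\A$, and write $(\mu,\sigma)\in\Hbf$, if there are smooth fields $v_j,g_j$ on $\T^d$ with
\begin{equation}\label{eq:hom}
 \A v_j=\D g_j,\qquad\|g_j\|_1\to0,\qquad\int_{\T^d}f(v_j)\dd x\to\dpr{f,\mu}+\dpr{f^\infty,\sigma}\quad\text{for $f\in\Ebf(V)$.}
\end{equation}
By mollification it suffices to have $v_j\in\Lrm^1$ and measures $g_j$. The set $\Hbf$ is also sequentially weakly* closed.

\subsection{Quasiconvexity}

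For Lipschitz $h\colon V\to\R$ define
\[
 h^+(w):=\sup_{z\in V,\;t>0}\frac{h(z+tw)-h(z)}{t}.
\]
This function is finite and sublinear, and $h\le h(0)+h^+$.

\begin{lemma}\label{lem:qc}
The class of $\A$-quasiconvex functions contains the affine functions. It is stable under translations, addition of affine functions, finite maxima and mollification. Every $\A$-quasiconvex $h$ has the following properties:
\begin{itemize}
\item[(a)] $h^+=h^\#$ on $\Lambda$.
\item[(b)] If $\Lambda$ spans $V$, then there is a sublinear $q\le h^\#$ with $q=h^\#$ on $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Stability under mollification follows from Fatou's lemma, since the test sequences are bounded in $\Lrm^1_{\mathrm{loc}}$. The other stability properties are immediate.

Let $a\in\ker\Abb(\xi)$ with $\xi\ne0$, and let $\chi$ be smooth and $1$-periodic with mean zero. The choice $w_j(x)=a\chi(jx\cdot\xi)$ gives $h(z)\le\int_0^1h(z+a\chi(t))\dd t$. Approximating two-valued profiles, we see that $h$ is convex in direction $a$. Hence $(h(z+ta)-h(z))/t$ increases in $t$, and its limit is $h^\#(a)$ because $h$ is Lipschitz. This proves~(a).

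The function $h^\#$ is Lipschitz, positively $1$-homogeneous, and convex in the directions of $\Lambda$. If $\Lambda$ spans $V$, then by~\cite[Theorem~1.1]{KK16} such a function has, at each point of $\Lambda$, a linear minorant that agrees with it there. Take for $q$ the supremum of all linear minorants.
\end{proof}

Recall that $\A$ has \textbf{constant rank} if the rank of $\Abb(\xi)$ is the same for all $\xi\neq0$.

\begin{lemma}\label{lem:periodic}
Let $\A$ have constant rank. A Lipschitz function $h$ is $\A$-quasiconvex if and only if $h(z)\le\int_{\T^d}h(z+w)\dd x$ for all $z\in V$ and all smooth $\A$-free $w$ on $\T^d$ with mean zero.
\end{lemma}

\begin{proof}
For necessity take $w_j(x)=w(jx)$. Conversely, let $(w_j)$ be as in Definition~\ref{def:qc}. Along a subsequence realizing the lower limit we may assume $|w_j|\Lcal^d\toweakstar\kappa$. Let $Q$ be an open axis-parallel cube with $\kappa(\partial Q)=0$, regarded as a torus, and let $\chi\in\Crm_c^\infty(Q;[0,1])$.

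The field $\A(\chi w_j)$ is a sum of derivatives of order less than $k$ of fields that tend weakly* to zero. So it tends to zero in $\Wrm^{-k,p}$ for $1<p<d/(d-1)$. The projection estimate for constant rank operators~\cite{FM99,ADR20} provides smooth $Q$-periodic $\A$-free fields $\tilde w_j$ with mean zero and $\tilde w_j-\chi w_j\to0$ in $\Lrm^p(Q)$. Therefore
\[
 |Q|\,h(z)\le\liminf_{j\to\infty}\int_Qh(z+w_j)\dd x+\mathrm{Lip}(h)\int_Q(1-\chi)\dd\kappa .
\]
Let $\chi\uparrow1$, and approximate $\phi$ uniformly by nonnegative step functions on such cubes.
\end{proof}

In particular, the $\curl$-quasiconvex functions are the quasiconvex functions of linear growth, as the latter are Lipschitz.

\subsection{Operators of constant rank}

We quote three results. The first is~\cite[Theorem~1.1 and Corollary~1.1]{AR21}; see also~\cite{KRa22}. It is stated there for periodically quasiconvex upper semicontinuous integrands of linear growth. These are Lipschitz when $\Lambda$ spans $V$, so Lemma~\ref{lem:periodic} applies to them. The second is the localization principle~\cite[Proposition~2.24]{ADR20}, in the form recorded in~\cite{KRa22}. The third is from~\cite{Rai19}.

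\begin{theorem}\label{thm:known}
Let $\A$ have constant rank and let $\nu\in\Ybf(\Omega;V)$.
\begin{itemize}
\item[(a)] If $\Lambda$ spans $V$, $\lambda_\nu(\partial\Omega)=0$, and $\nu$ satisfies \textup{(i)} and \textup{(ii$'$)} of Theorem~\ref{thm:main}, then $\nu$ is generated by $\A$-free measures.
\item[(b)] If $\nu$ is generated by $\A$-free measures, then for $\Lcal^d$-almost every $x\in\Omega$ the pair $(\nu_x,\lambda_\nu^a(x)\nu_x^\infty)$ satisfies~\eqref{eq:hom} for some smooth $v_j$ and $g_j=0$.
\item[(c)] There is a homogeneous constant-coefficient operator $\mathcal B$ of some order $l\ge1$ whose symbol satisfies $\operatorname{im}\mathbb B(\xi)=\ker\Abb(\xi)$ for all $\xi\ne0$.
\end{itemize}
\end{theorem}

To use these results for arbitrary $\A$, we treat the error in~\eqref{eq:constraint} as an unknown. Let $G$ be the space in which $g$ takes its values and set
\[
 \At(v,g):=\A v-\D g .
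\]
The symbol of $\At$ is onto for every $\xi\ne0$, so $\At$ has constant rank. Its wave cone contains $\Lambda\times\{0\}$ and spans $V\times G$. Indeed, it projects onto $V$. It also contains $(0,g)$ whenever $g$ has a single nonzero component $g_\alpha$, because $\xi^\alpha=0$ for some $\xi\ne0$ when $d\ge2$.

For $\nu\in\Ybf(\Omega;V)$ let $\tilde\nu\in\Ybf(\Omega;V\times G)$ be its image under $z\mapsto(z,0)$. Then
\begin{equation}\label{eq:lift}
 \nu\in\Ybf_\A(\Omega)\quad\Longleftrightarrow\quad\text{$\tilde\nu$ is generated by $\At$-free measures.}
\end{equation}
For if $(v_j)$ generates $\nu$ and satisfies~\eqref{eq:constraint}, then $(v_j,g_j)$ generates $\tilde\nu$. For the converse, test with $|g|$ and with integrands that do not depend on $g$.

\section{Local analysis I: Oscillations}\label{sc:osc}

In this section we prove the Jensen-type inequality with the large function $h^+$ at infinity. Let $P_t(x)=c_d\,t\,(t^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel. It is an even probability density with
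\begin{equation}\label{eq:poisson}
 P_s*P_t=P_{s+t},\qquad|\nabla P_t|\le\frac CtP_t,\qquad C^{-1}P_1\le P_t\le CP_1\quad\text{for $\tfrac12\le t\le2$.}
\end{equation}
We put $\|v\|:=\int|v|P_1\dd x$. A pair $(v,g)$ of smooth fields on $\R^d$ is \textbf{admissible} if both are bounded together with each of their derivatives and $\A v=\D g$. Convolution with $P_t$, translation, dilation and subtraction of constants preserve admissibility.

The first lemma concerns a bounded range of scales. It is essential that $s$ and $K$ do not depend on the finest scale $\tau$.

\begin{lemma}\label{lem:absolute}
Let $h\ge0$ be $\A$-quasiconvex, let $M,\eps>0$, and let $\phi\in\Crm_c(\R^d)$ be a probability density. There are $s\in\N$ and $K>0$, and for each $\tau\in(0,1]$ a constant $K_\tau$, such that
\[
 \int\phi\,h(z+P_\tau*v)\dd x\ge h(z)-\eps(1+\|v\|)-K\|P_{2^{-s}}*v\|-K_\tau\|g\|
\]
for all $|z|\le M$ and all admissible $(v,g)$.
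\end{lemma}

\begin{proof}
Suppose not. Then for each $s\in\N$ there is $\tau_s\in(0,1]$ such that, for each $i\in\N$, the inequality with $K=s$, $\tau=\tau_s$, $K_\tau=i$ fails for some $z_{s,i},v_{s,i},g_{s,i}$. Since $h\ge0$, with $H:=\max_{|z|\le M}h(z)$ we have
\[
 \|v_{s,i}\|\le H/\eps,\qquad\|P_{2^{-s}}*v_{s,i}\|\le H/s,\qquad\|g_{s,i}\|\le H/i .
\]
Put $w_{s,i}:=P_{\tau_s}*v_{s,i}$. For $|x|\le R$ we have $|\partial^\beta P_\tau(x-y)|\le C(\beta,\tau,R)P_1(y)$. Hence, for fixed $s$ and along a subsequence $i\to\infty$,
\[
 z_{s,i}\to z_s,\qquad w_{s,i}\to w_s\quad\text{and}\quad P_{\tau_s}*g_{s,i}\to0\quad\text{in $\Crm^\infty_{\mathrm{loc}}(\R^d)$.}
\]
It follows that
\begin{equation}\label{eq:violate}
 \A w_s=0\quad\text{in $\R^d$},\qquad\int\phi\,h(z_s+w_s)\dd x\le h(z_s)-\eps .
\end{equation}

Let $\zeta\in\Crm_c(\R^d)$. The numbers $\delta_s:=\sup|\zeta-P_{2^{-s}}*\zeta|/P_1$ tend to zero. Indeed, $P_t*\zeta\to\zeta$ uniformly as $t\downarrow0$, and $|P_t*\zeta(x)|\le Ct|x|^{-d-1}$ outside a fixed ball. Since $\|P_\tau*f\|\le C\|f\|$ for $\tau\le1$ by~\eqref{eq:poisson},
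\[
 \Bigl|\int\zeta w_{s,i}\dd x\Bigr|\le\delta_s\|w_{s,i}\|+C_\zeta\|P_{2^{-s}}*w_{s,i}\|\le CH\Bigl(\frac{\delta_s}{\eps}+\frac{C_\zeta}{s}\Bigr).
\]
Thus $w_s\toweakstar0$ locally. Along a subsequence $z_s\to z$, and as $h$ is Lipschitz, \eqref{eq:violate} contradicts Definition~\ref{def:qc}.
\end{proof}

The additive error $\eps$ cannot be summed over infinitely many ranges of scales. We need errors that are quadratic for small fields, and we measure them with the convex function
\[
 \psi(w):=\sqrt{1+|w|^2}-1,
\]
which is comparable to $\min\{|w|,|w|^2\}$. Write $v^{(i)}:=P_{2^{-i}}*v$ for $i\in\Z$. For $i\ge1$ and Lipschitz $f$ define the Jensen gap
\[
 J_i(f,v):=\int f(v^{(i)})P_{1-2^{-i}}\dd x-f(z),\qquad\text{where}\quad z:=v^{(0)}(0)=\int v^{(i)}P_{1-2^{-i}}\dd x .
\]
Clearly $J_i(\psi,v)\ge0$. For $|z|\le M$ we have $\psi(z+w)-\psi(z)-D\psi(z)w\ge c_M\psi(w)$ with $c_M>0$. This follows from $D^2\psi>0$ when $|w|\le1$, and then from convexity when $|w|\ge1$. Therefore
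\begin{equation}\label{eq:coercive}
 \int\psi(v^{(i)}-z)P_1\dd x\le C_MJ_i(\psi,v)\qquad\text{if $|z|\le M$,}
\end{equation}
with $C_M$ independent of $i$. The same notation and estimate apply to $g$.

\begin{lemma}\label{lem:relative}
Let $h\ge0$ be $\A$-quasiconvex and smooth, with bounded derivatives of orders one to three. Let $M,\eps>0$. There are $s\in\N$ and $K>0$, and for each $\ell\ge1$ a constant $K_\ell$, such that
\[
 J_\ell(h,v)\ge-\eps J_{\ell+1}(\psi,v)-KJ_s(\psi,v)-K_\ell J_{\ell+1}(\psi,g)
\]
for all admissible $(v,g)$ with $|v^{(0)}(0)|\le M$ and $|g^{(0)}(0)|\le M$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $d$ and $h$.

\proofstep{Step 1.}
Put $z:=v^{(0)}(0)$, $\tau:=2^{-\ell-1}$, $p:=P_{1-2^{-\ell}}$, $J:=J_\ell(h,v)$, and
\[
 u:=v^{(\ell+1)}-z,\qquad f:=g^{(\ell+1)}-g^{(0)}(0),\qquad w:=P_\tau*u=v^{(\ell)}-z .
\]
The pair $(u,f)$ is admissible and $\int wp\dd x=0$. With $s$ to be chosen, let
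\[
 a:=\int\psi(u)P_1\dd x,\qquad b:=\int\psi(P_{2^{-s}}*u)P_1\dd x,\qquad c:=\int\psi(f)P_1\dd x .
\]
Note that $P_{2^{-s}}*u=P_\tau*(v^{(s)}-z)$. Jensen's inequality and~\eqref{eq:poisson} give
\[
 \int\psi(w)p\dd x\le Ca,\qquad b\le C\int\psi(v^{(s)}-z)P_1\dd x .
\]
By~\eqref{eq:coercive} it suffices to prove, for every $\eps>0$, an inequality of the form
\begin{equation}\label{eq:goal}
 J\ge-\eps a-Kb-K_\ell c,
\end{equation}
with $s$ and $K$ independent of $\ell$. If $a=0$, then $J=0$, so assume $a>0$.

\proofstep{Step 2.}
Let $\theta\in(0,1)$ and $N:=\lceil\theta/a\rceil$, so that $(N-1)a<\theta\le Na$. Take independent random points $Y_1,\dots,Y_N$ with density $p$. For a bounded field $F$ define the random field
\[
 SF(x):=\sum_{i=1}^N\bigl[F(x+Y_i)-(p*F)(x)\bigr].
\]
The operator $S$ commutes with derivatives and convolutions. In particular, $(Su,Sf)$ is admissible and $P_\tau*Su=Sw$.

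Let $\omega(t):=\sqrt t+t$. For independent copies $X_i$ of a bounded random vector $X$, splitting according to $|X|\le1$ and $|X|>1$ gives, for every $r\in\N$,
\begin{equation}\label{eq:moment}
 \E\Bigl|\sum_{i=1}^r(X_i-\E X_i)\Bigr|\le\bigl(r\,\E|X|^2\ONE_{|X|\le1}\bigr)^{1/2}+2r\,\E|X|\ONE_{|X|>1}\le C\omega\bigl(r\,\E\psi(X)\bigr).
\end{equation}
Apply this at each point $x$ and integrate against $P_1$. As $\omega$ is concave and $p*P_1\le CP_1$,
\begin{equation}\label{eq:norms}
 \E\|Su\|\le C\omega(Na),\qquad\E\|P_{2^{-s}}*Su\|\le C\omega(Nb),\qquad\E\|Sf\|\le C\omega(Nc).
\end{equation}

\proofstep{Step 3.}
We claim that
\begin{equation}\label{eq:lindeberg}
 \E\,h(z+Sw(x))-h(z)\le N\bigl(J+C\sqrt\theta\,a\bigr)\qquad\text{for $|x|\le\sqrt\theta$.}
\end{equation}
Set $R(y;e):=h(y+e)-h(y)-Dh(y)e$, so that $J=\int R(z;w)p\dd x$. The bounds on the derivatives of $h$ imply
\begin{gather*}
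 |R(z;e)|\le C\psi(e),\qquad|R(y;e)-R(z;e)|\le C|y-z|\psi(e),\\
 |R(z;e-e')-R(z;e)|\le C|e'|\min\{1,|e|+|e'|\}.
\end{gather*}
Let $X:=w(x+Y_1)$ and $\bar X:=\E X$. By~\eqref{eq:poisson}, $|p(\cdot-x)-p|\le C\sqrt\theta\,p$. Since $\int wp\dd x=0$ and $\int|w|p\dd x\le C\omega(a)$, we get
\[
 \E R(z;X)\le J+C\sqrt\theta\,a,\qquad\E|X|\le C\omega(a),\qquad|\bar X|\le C\sqrt\theta\,\omega(a).
\]
Also $\E\psi(X-\bar X)\le C\,\E\psi(X)\le Ca$. Using $\omega(a)\min\{1,\omega(a)\}\le4a$, we obtain for every $y\in V$
\[
 \E\,h(y+X-\bar X)-h(y)=\E R(y;X-\bar X)\le J+C\bigl(\sqrt\theta+|y-z|\bigr)a .
\]
Now add the $N$ summands of $Sw(x)$ one at a time, each time conditioning on the previous ones. Then $y-z$ is a sum of at most $N-1$ of them, and $\E|y-z|\le C\sqrt\theta$ by~\eqref{eq:moment} and $(N-1)a<\theta$. This proves~\eqref{eq:lindeberg}.

\proofstep{Step 4.}
Fix $\theta$ so that $C\sqrt\theta\le\eps/4$ in~\eqref{eq:lindeberg}, and a continuous probability density $\phi$ supported in $B(0,\sqrt\theta)$. Let $s,K',K'_\tau$ be given by Lemma~\ref{lem:absolute} for $M$, $\phi$ and some $\eps'>0$. Apply that lemma to $(Su,Sf)$ and take expectations. By~\eqref{eq:norms} and~\eqref{eq:lindeberg},
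\[
 N\Bigl(J+\frac\eps4a\Bigr)\ge-C\eps'\bigl(1+\omega(Na)\bigr)-CK'\omega(Nb)-CK'_\tau\,\omega(Nc).
\]
Because $Na\ge\theta$, for all $\delta>0$ and $t\ge0$ we have
\[
 1+\omega(Na)\le\frac{3Na}\theta,\qquad\omega(Nt)\le\frac{\delta Na}{\theta}+\Bigl(1+\frac1\delta\Bigr)Nt .
\]
Choose $\eps'$ with $3C\eps'/\theta\le\eps/4$. This fixes $s$ and $K'$ independently of $\ell$. Use $\delta=\eps\theta/(4CK')$ for $t=b$ and $\delta=\eps\theta/(4CK'_\tau)$ for $t=c$. Division by $N$ gives~\eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{prop:osc}
Let $(\mu,\sigma)\in\Hbf$ and $z:=\dpr{\id,\mu}+\dpr{\id,\sigma}$. Then every $\A$-quasiconvex $h$ satisfies
\[
 h(z)\le\dpr{h,\mu}+\dpr{h^+,\sigma}.
\]
\end{proposition}

\begin{proof}
\proofstep{Step 1.}
We may assume that $h$ is as in Lemma~\ref{lem:relative}. Indeed, choose a linear $L\le h^+$ and let $h_R:=\max\{h-L+R,0\}$. Every mollification $\tilde h$ of $h_R$ satisfies the hypotheses of that lemma, and $\tilde h^+\le h^+-L$. The assertion for these functions yields
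\[
 \max\{h,L-R\}(z)\le\dpr{\max\{h,L-R\},\mu}+\dpr{h^+,\sigma},
\]
and we can let $R\to\infty$.

\proofstep{Step 2.}
Fix $M,\eps>0$ and $\ell\ge1$, and take $s,K,K_\ell$ from Lemma~\ref{lem:relative}. Let $v,g$ be smooth on $\T^d$ with $\A v=\D g$. The sequences
\[
 \alpha_i:=\int_{\T^d}\psi(v^{(i)})\dd x\in[0,\|v\|_1],\qquad\beta_i:=\int_{\T^d}\psi(g^{(i)})\dd x\in[0,\|g\|_1],\qquad i\in\Z,
\]
are nondecreasing by Jensen's inequality. Since $\sum_{i\in\Z}(\alpha_{i+s}-\alpha_i)\le s\|v\|_1$, there is a residue class $I$ modulo $\ell$ such that
\begin{equation}\label{eq:sum1}
 \sum_{i\in I}(\alpha_{i+s}-\alpha_i)\le\frac s\ell\|v\|_1 .
\end{equation}
For this class, as for any other,
\begin{equation}\label{eq:sum2}
 \sum_{i\in I}(\alpha_{i+\ell+1}-\alpha_i)\le2\|v\|_1,\qquad\sum_{i\in I}(\beta_{i+\ell+1}-\beta_i)\le2\|g\|_1 .
\end{equation}

Take $i_0<i_1$ in $I$. Let $(Z_i)_{i\ge i_0}$ be the random walk on $\T^d$ with $Z_{i_0}$ uniformly distributed and with independent increments $Z_{i+1}-Z_i$ of density $P_{2^{-i-1}}$. Let $(\mathcal F_i)$ be its filtration. Each $Z_i$ is uniformly distributed, and
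\[
 X_i:=v^{(i)}(Z_i),\qquad X_i':=g^{(i)}(Z_i)
\]
are martingales. Moreover, for $r\ge1$ and Lipschitz $f$,
\[
 \E[f(X_{i+r})\mid\mathcal F_i]-f(X_i)=J_r\bigl(f,v(Z_i+2^{-i}\,\cdot\,)\bigr),
\]
and likewise for $g$. The rescaled pair is admissible.

Let $T$ be the first $i\in I\cap[i_0,i_1]$ with $|X_i|+|X_i'|>M$, and let $T:=i_1$ if there is none. For $i\in I$, Lemma~\ref{lem:relative} applies on the event $\{i_0\le i<T\}$. Sum over $i$ and take expectations. As the Jensen gaps of $\psi$ are nonnegative, \eqref{eq:sum1} and~\eqref{eq:sum2} give
\begin{equation}\label{eq:lower}
 \E h(X_T)-\E h(X_{i_0})\ge-\Bigl(2\eps+\frac{Ks}\ell\Bigr)\|v\|_1-2K_\ell\|g\|_1 .
\end{equation}

\proofstep{Step 3.}
For $R>0$ let $f_R:=\max\{h,h(0)+h^+-R\}$. Since $f_R-h^+$ is bounded, $f_R\in\Ebf(V)$ and $f_R^\infty=h^+$. By convexity of $h^+$ and optional stopping,
\[
 h(X_T)\le h(0)+h^+(X_T)\le\E[h(0)+h^+(X_{i_1})\mid\mathcal F_T]\le\E[f_R(X_{i_1})\mid\mathcal F_T]+R .
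\]
We use this on $\{T<i_1\}$, and $h\le f_R$ on the complement. Doob's inequality then gives
\[
 \E h(X_T)\le\E f_R(X_{i_1})+R\,\Prob(T<i_1)\le\E f_R(X_{i_1})+\frac RM\bigl(\|v\|_1+\|g\|_1\bigr).
\]
Combine this with~\eqref{eq:lower} and let $i_0\to-\infty$, $i_1\to\infty$. Then $v^{(i_0)}\to\int v\dd x$ and $v^{(i_1)}\to v$ uniformly, so
\[
 h\Bigl(\int_{\T^d}v\dd x\Bigr)\le\int_{\T^d}f_R(v)\dd x+\Bigl(\frac RM+2\eps+\frac{Ks}\ell\Bigr)\|v\|_1+\Bigl(\frac RM+2K_\ell\Bigr)\|g\|_1 .
\]
Insert the sequence from~\eqref{eq:hom}. Let $j\to\infty$, $\ell\to\infty$, $\eps\downarrow0$ and $M\to\infty$, in this order. We find $h(z)\le\dpr{f_R,\mu}+\dpr{h^+,\sigma}$. Finally, $f_R\downarrow h$ as $R\to\infty$.
\end{proof}

\section{Local analysis II: Diffuse concentrations}\label{sc:conc}

To pass from $h^+$ to $q$, we move the concentrations into $\Lambda$, where $h^+\le q$. Fix an even probability density $\phi\in\Crm_c^\infty(B)$. The next lemma says that a field which lives on a small set and has little cancellation must be close to the wave cone. Its proof adapts the argument of~\cite{DPR16}.

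\begin{lemma}\label{lem:aligned}
For every $\eps>0$ there is $K>0$ such that
\[
 \int\phi\dist(v,\Lambda)\dd x\le\eps\int_B|v|\dd x+K\biggl(\int\phi|v|\dd x-\Bigl|\int\phi v\dd x\Bigr|+\int_{B\setminus E}|v|\dd x+\int_B|g|\dd x\biggr)
\]
for all smooth $v,g$ on $\overline B$ with $\A v=\D g$ and all Borel sets $E\subset B$ with $|E|\le1/K$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails with $K=j$ for $v_j,g_j,E_j$, and normalize $\int_B|v_j|\dd x=1$. The left-hand side is bounded, so the bracket tends to zero. In particular, $g_j\to0$ in $\Lrm^1(B)$ and $v_j\to0$ in measure. The functions $u_j:=\phi|v_j|$ satisfy
\begin{equation}\label{eq:mass}
 \int u_j\dd x\ge\int\phi\dist(v_j,\Lambda)\dd x\ge\eps .
\end{equation}
Along a subsequence the directions of $\int\phi v_j\dd x$ converge to some $e\in S_V$, and then $\int\phi(|v_j|-e\cdot v_j)\dd x\to0$. The identity $\bigl|v-e|v|\bigr|^2=2|v|(|v|-e\cdot v)$ and the Cauchy--Schwarz inequality yield $\|\phi v_j-eu_j\|_1\to0$. By~\eqref{eq:mass}, $e\notin\Lambda$. Hence $a(\xi):=(2\pi\mathrm i)^k\Abb(\xi)e$ satisfies $|a(\xi)|\ge c|\xi|^k$ with $c>0$.

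By the product rule,
\[
 \A(eu_j)=\A(eu_j-\phi v_j)+\A(\phi v_j)=\D f_j+\sum_{|\beta|<k}\partial^\beta r_{j,\beta}\qquad\text{in $\R^d$,}
\]
where $f_j\to0$ in $\Lrm^1$, the $r_{j,\beta}$ are bounded in $\Lrm^1$, and all these fields are supported in $B$. Insert this into
\[
 \hat u_j=(1+|a|^2)^{-1}\bigl(\hat u_j+\bar a\cdot\widehat{\A(eu_j)}\bigr).
\]
We obtain $u_j=Tf_j+b_j$. Here $T$ is a Fourier multiplier with a smooth symbol of order zero, and $b_j$ arises from $u_j$ and the $r_{j,\beta}$ through multipliers with smooth symbols of order at most $-1$. The latter have integrable kernels, so $(b_j)$ is precompact in $\Lrm^1(\R^d)$.

By the Mihlin theorem $T$ is of weak type $(1,1)$, so $Tf_j\to0$ in measure. Thus $b_j=u_j-Tf_j$ tends to zero in measure, and hence in $\Lrm^1$. Also $Tf_j\to0$ in distributions, because $T^*$ maps test functions to bounded functions. So $u_j\to0$ in distributions, which contradicts~\eqref{eq:mass}.
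\end{proof}

For finite positive measures on $S_V$ we write $\sigma'\preceq\sigma$ if $\dpr{q,\sigma'}\le\dpr{q,\sigma}$ for all sublinear $q$. This implies $\dpr{\id,\sigma'}=\dpr{\id,\sigma}$ and $\sigma'(S_V)\le\sigma(S_V)$.

\begin{proposition}\label{prop:conc}
For every $(\mu,\sigma)\in\Hbf$ there is a measure $\sigma'\preceq\sigma$, carried by $\Lambda\cap S_V$, with $(\mu,\sigma')\in\Hbf$.
\end{proposition}

\begin{proof}
The set of all $\sigma'\preceq\sigma$ with $(\mu,\sigma')\in\Hbf$ is nonempty and weakly* compact. Choose $\sigma'$ in it with least total mass, and let $v_j,g_j$ satisfy~\eqref{eq:hom} for $(\mu,\sigma')$. We show that $\sigma'$ is carried by $\Lambda$.

\proofstep{Step 1.}
Choose $R_j\to\infty$ so slowly that $\int\min\{|v_j|,R_j\}\dd x\to\dpr{|\cdot|,\mu}$. Then the functions $\min\{|v_j|,R_j\}$ are equiintegrable. The open sets $E_j:=\{|v_j|>R_j\}$ satisfy $|E_j|\to0$. Take $\delta_j\in(0,1)$ with $\delta_j\to0$ and $|E_j|/\delta_j\to0$. Let $U_j\subset\T^d$ be the union of all open balls in which $E_j$ has density greater than $\delta_j$. Then $E_j\subset U_j$, and $|U_j|\to0$ by the maximal inequality. Consequently,
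\begin{equation}\label{eq:ui}
 \int_{U_j\setminus E_j}|v_j|\dd x\to0,\qquad\text{and $(v_j\ONE_{\T^d\setminus U_j})$ is equiintegrable.}
\end{equation}

We take $j$ large and drop this index where possible. Choose a Whitney partition of unity $(\theta_i)$ of $U$. Thus $0\le\theta_i\in\Crm_c^\infty(B_i)$ for balls $B_i=B(x_i,r_i)$, we have $\sum_i\theta_i=\ONE_U$ and $|D^l\theta_i|\le C_lr_i^{-l}$, the balls $2B_i\subset U$ have bounded overlap, and $5B_i\not\subset U$. Set $\eta:=\delta^{1/(2d)}$. Since $|E\cap5B_i|\le\delta|5B_i|$,
\begin{equation}\label{eq:density}
 |E\cap B(x,\eta r_i)|\le C\sqrt\delta\,(\eta r_i)^d\qquad\text{for $x\in B_i$.}
\end{equation}
Let $\phi_i:=(\eta r_i)^{-d}\phi(\cdot/(\eta r_i))$. The bound on $D\theta_i$ gives
\begin{equation}\label{eq:comm}
 \sum_i\bigl\|\phi_i*(\theta_if)-\theta_i(\phi_i*f)\bigr\|_1\le C\eta\|f\|_1\qquad\text{for $f\in\Lrm^1(\T^d)$.}
\end{equation}
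Our competitor is
\[
 \tilde v:=v\ONE_{\T^d\setminus U}+\sum_i\phi_i*(\theta_iv).
\]
It agrees with $v$ outside $U$, and by Jensen's inequality
\begin{equation}\label{eq:order}
 \int q(\tilde v)\dd x\le\int q(v)\dd x\qquad\text{for all sublinear $q$.}
\end{equation}

\proofstep{Step 2.}
We check the constraint for $\tilde v$. Let $\zeta\in\Crm^\infty(\T^d;W)$ with $|D^k\zeta|\le1$. On $B_i$ let $\zeta_i$ be $\phi_i*\zeta-\zeta$ minus its Taylor polynomial of degree $k-2$ at $x_i$; nothing is subtracted if $k=1$. Then, with $\A^*$ the formal adjoint,
\[
 \int(\tilde v-v)\cdot\A^*\zeta\dd x=\sum_i\int\theta_iv\cdot\A^*\zeta_i\dd x .
\]
We have $|D^k\zeta_i|\le2$ and $|D^{k-1}\zeta_i|\le C\eta r_i$. By Taylor's formula, $|D^l\zeta_i|\le C\eta r_i^{k-l}$ on $B_i$ for all $l<k$. Hence
\[
 |\theta_i\A^*\zeta_i-\A^*(\theta_i\zeta_i)|\le C\eta,\qquad|D^k(\theta_i\zeta_i)|\le C .
\]
Test $\A v=\D g$ with each $\theta_i\zeta_i$ and with $\zeta$. By bounded overlap,
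\[
 \Bigl|\int\tilde v\cdot\A^*\zeta\dd x\Bigr|\le C\bigl(\eta\|v\|_1+\|g\|_1\bigr).
\]
By the Hahn--Banach theorem, $\A\tilde v_j=\D\tilde g_j$ for measures $\tilde g_j$ with $|\tilde g_j|(\T^d)\to0$.

\proofstep{Step 3.}
A subsequence of $(\tilde v_j)$ therefore generates an element of $\Hbf$. As $|U_j|\to0$, it has the form $(\mu,\tilde\sigma)$, and $\tilde\sigma\preceq\sigma'$ by~\eqref{eq:order}. By minimality the two measures have the same mass, so $\|v_j\|_1-\|\tilde v_j\|_1\to0$. The triangle inequality and~\eqref{eq:comm} give
\[
 0\le\Delta:=\sum_i\int\theta_i\bigl(\phi_i*|v|-|\phi_i*v|\bigr)\dd x\le\|v\|_1-\|\tilde v\|_1+C\eta\|v\|_1 ,
\]
and so $\Delta_j\to0$.

Fix $\eps>0$. For large $j$, \eqref{eq:density} allows us to apply Lemma~\ref{lem:aligned}, rescaled, on every ball $B(x,\eta r_i)$ with $x\in B_i$. Multiply the resulting inequality by $\theta_i(x)$, integrate in $x$ and sum over $i$. With~\eqref{eq:comm} and bounded overlap we obtain
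\[
 \int_U\dist(v,\Lambda)\dd x\le C(\eps+\eta)\|v\|_1+CK\Bigl(\Delta+\int_{U\setminus E}|v|\dd x+\|g\|_1\Bigr).
\]
By~\eqref{eq:ui}, and since $\eps$ is arbitrary, $\int_{U_j}\dist(v_j,\Lambda)\dd x\to0$. Now test~\eqref{eq:hom} with $f=(\dist(\cdot,\Lambda)-R)_+$. This gives
\[
 \dpr{\dist(\cdot,\Lambda),\sigma'}\le\limsup_{j\to\infty}\int_{\T^d\setminus U_j}(|v_j|-R)_+\dd x .
\]
The right-hand side tends to zero as $R\to\infty$, by~\eqref{eq:ui}.
\end{proof}

\section{Local analysis III: Boundary points}\label{sc:bdry}

Here (i), (ii$'$) and (iii) refer to Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:bdry}
Every $\nu\in\Ybf_\A(\Omega)$ satisfies \textup{(i)}, and $\Abb(n(x))\dpr{\id,\nu_x^\infty}=0$ for $\lambda_\nu$-almost every $x\in\Gamma$.
\end{lemma}

\begin{proof}
Condition~(i) follows by passing to the limit in~\eqref{eq:constraint}.

In a neighborhood $O$ of a point of $\Gamma$, and in suitable coordinates, $\Omega=\{\rho_0>0\}$ with $\rho_0(x)=x_d-\gamma(x')$ and $\gamma\in\Crm^1_c(\R^{d-1})$. Glue the first-order Taylor polynomials of $\rho_0$ at the centers of Whitney balls of $\{\rho_0>0\}$ by a Whitney partition of unity. This gives a smooth function $\rho$ on $\{\rho_0>0\}$. On neighboring balls of radius about $r$, these polynomials differ by $o(r)$ and their gradients by $o(1)$. Therefore, uniformly as $\rho_0\downarrow0$,
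\[
 \rho/\rho_0\to1,\qquad\nabla\rho-\nabla\rho_0\to0,\qquad\rho_0^{l-1}D^l\rho\to0\quad(l\ge2).
\]
We shrink $O$ so that $\rho_0/2\le\rho\le2\rho_0$ in $O\cap\Omega$.

Let $\chi\in\Crm_c^\infty(O;W)$ and $\zeta:=\rho^k\chi$. Then $|D^l\zeta|\le C\rho^{k-l}$ for $l\le k$. For $|\alpha|=k$, the derivative $\partial^\alpha\zeta$ extends continuously to $\overline\Omega$ with boundary values $k!\,(\nabla\rho_0)^\alpha\chi$.

Let $\vartheta$ be smooth, with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. The functions $\vartheta(\rho/\delta)\zeta$ belong to $\Crm_c^\infty(\Omega;W)$, and their derivatives of order $k$ converge boundedly and pointwise in $\Omega$ to those of $\zeta$ as $\delta\downarrow0$. So we may test both~\eqref{eq:constraint} and~(i) with $\zeta$:
\[
 \int_{\overline\Omega}\A^*\zeta\cdot\mathrm d[\nu]=\lim_{j\to\infty}\int_\Omega\A^*\zeta\cdot\mathrm dv_j=0,\qquad\int_\Omega\A^*\zeta\cdot\mathrm d[\nu]=0 .
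\]
Subtracting gives $\int_{\partial\Omega}\chi\cdot\Abb(\nabla\rho_0)\dpr{\id,\nu_x^\infty}\dd\lambda_\nu=0$. Since $\chi$ is arbitrary and $\nabla\rho_0$ is a nonzero multiple of $n$, the claim follows.
\end{proof}

For the converse we replace boundary concentrations by concentrations on small discs just inside $\Omega$.

\begin{proposition}\label{prop:bdry}
Let $\A$ have constant rank and let $\Lambda$ span $V$. If $\nu\in\Ybf(\Omega;V)$ satisfies $\lambda_\nu(\partial\Omega\setminus\Gamma)=0$, \textup{(i)}, \textup{(ii$'$)} and \textup{(iii)}, then $\nu$ is generated by $\A$-free measures. If moreover $\A=\curl$ and $[\nu]\restrict\Omega=Du$ with $u\in\BV(\Omega;\R^m)$, then $\nu\in\GY(\Omega;\R^{m\times d})$.
\end{proposition}

\begin{proof}
\proofstep{Step 1.}
By the law of large numbers and the separability of $\Ebf(\Omega;V)$, the boundary part of $\ddpr{\cdot,\nu}$ is a weak* limit of functionals
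\begin{equation}\label{eq:atoms}
 f\mapsto c\sum_{i=1}^N\dpr{f^\infty(x_i,\cdot),\nu_{x_i}^\infty},\qquad c=\lambda_\nu(\Gamma)/N,
\end{equation}
where the $x_i\in\Gamma$ are points at which~(iii) holds. By closedness we may assume that the boundary part has this form. If $\lambda_\nu(\Gamma)=0$, no points are needed.

\proofstep{Step 2.}
Let $\mathcal B$, of order $l$, be as in Theorem~\ref{thm:known}(c). By~(iii) there are vectors $b_i$ with $\mathbb B(n(x_i))b_i=\dpr{\id,\nu_{x_i}^\infty}$. Write $t_i(x):=(x-x_i)\cdot n(x_i)$. Given $\delta\in(0,1/4)$, choose $0<r\le\delta$ such that, within each ball $B(x_i,r)$,
\[
 \{t_i\le-\delta r\}\subset\Omega\subset\{t_i<\delta r\}.
\]
Choose $s_i\in(-2\delta r,-\delta r)$ so that the hyperplanes $H_i:=\{t_i=s_i\}$ are distinct and $\lambda_\nu$-null. Let $\chi\in\Crm_c^\infty(B)$ be nonnegative and radial, with integral one over hyperplanes through the origin. Put
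\[
 \chi_i(x):=c\,r^{1-d}\chi\Bigl(\frac{x-x_i}r\Bigr),\qquad u_i:=\chi_i\,\frac{(t_i-s_i)^{l-1}}{(l-1)!}\,\ONE_{\{t_i>s_i\}}\,b_i .
\]
Then, in $\Omega$,
\[
 \mathcal Bu_i=\dpr{\id,\nu_{x_i}^\infty}\,\kappa_i+f_i\,\Lcal^d,\qquad\kappa_i:=\chi_i\,\mathcal H^{d-1}\restrict H_i ,
\]
where $f_i$ collects the terms in which $\chi_i$ is differentiated. The function $f_i$ is bounded by $Cr^{-d}$ and is supported in a subset of $\Omega$ of volume at most $C\delta r^d$. So $\|f_i\|_{\Lrm^1(\Omega)}\le C\delta$. The measure $\kappa_i$ has compact support in $\Omega$, and $\kappa_i\toweakstar c\,\delta_{x_i}$ as $\delta\downarrow0$.

\proofstep{Step 3.}
Define a Young measure $\nu^\delta$ as follows. Its oscillation measure is $\nu_x$ translated by $\sum_if_i(x)$. Its concentration measure is the sum of the mutually singular measures $\lambda_\nu\restrict\Omega,\kappa_1,\dots,\kappa_N$. Its concentration-angle measure is $\nu_x^\infty$ on the first of these and $\nu_{x_i}^\infty$ on $\kappa_i$.

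Then $\lambda_{\nu^\delta}(\partial\Omega)=0$, and $[\nu^\delta]=[\nu]\restrict\Omega+\sum_i\mathcal Bu_i$ is $\A$-free in $\Omega$. Condition~(ii$'$) holds for $\nu^\delta$, because a translate of an $\A$-quasiconvex $h$ is $\A$-quasiconvex with the same $h^\#$. By Theorem~\ref{thm:known}(a), $\nu^\delta$ is generated by $\A$-free measures. Testing with Lipschitz integrands and using~\eqref{eq:atoms}, we see that $\nu^\delta\toweakstar\nu$. The first assertion follows by closedness.

For the second assertion take $\mathcal B=D$. Then $[\nu^\delta]=D(u+\sum_iu_i)$, and we use~\cite[Theorem~1.1]{Rin14} in place of Theorem~\ref{thm:known}(a). Besides the properties already verified, that theorem requires $h^\#(\dpr{\id,\pi})\le\dpr{h^\#,\pi}$ for the concentration-angle measure $\pi$ at $\lambda^s_{\nu^\delta}$-almost every point. At such points $\dpr{\id,\pi}$ has rank at most one by Alberti's theorem~\cite{Alb93}. The inequality therefore follows from Lemma~\ref{lem:qc}(b) and Jensen's inequality for $q$.
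\end{proof}

\section{Proof of the characterization theorems}\label{sc:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\proofstep{Step 1.}
Let $\nu\in\Ybf_\A(\Omega)$. Lemma~\ref{lem:bdry} gives (i) and~(iii). By~\eqref{eq:lift}, Theorem~\ref{thm:known}(b) applies to $\At$ and $\tilde\nu$. For almost every $x\in\Omega$ it provides smooth $\At$-free pairs $(v_j,g_j)$ on $\T^d$, and testing with $|g|$ shows $\|g_j\|_1\to0$. Thus
\[
 (\mu,\sigma):=(\nu_x,\lambda_\nu^a(x)\nu_x^\infty)\in\Hbf .
\]
Take $\sigma'$ from Proposition~\ref{prop:conc}. The pairs $(\mu,\sigma)$ and $(\mu,\sigma')$ have the same barycenter $z$. If $h$ and $q$ are as in~(ii), then $h^+\le q$ on $\Lambda$ by Lemma~\ref{lem:qc}(a). Proposition~\ref{prop:osc} now yields
\[
 h(z)\le\dpr{h,\mu}+\dpr{h^+,\sigma'}\le\dpr{h,\mu}+\dpr{q,\sigma'}\le\dpr{h,\mu}+\dpr{q,\sigma}.
\]
This is~(ii). If $\Lambda$ spans $V$, then (ii) implies~(ii$'$) by Lemma~\ref{lem:qc}(b). The proofs of (i) and~(ii) did not use the assumption on $\lambda_\nu\restrict\partial\Omega$.

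\proofstep{Step 2.}
Suppose that $\nu$ satisfies (i), (iii), and either (ii) or~(ii$'$). Then $\tilde\nu$ satisfies (i) and~(iii) for $\At$. We claim that it also satisfies~(ii$'$) for $\At$.

Let $F$ be $\At$-quasiconvex. The function $h:=F(\cdot,0)$ is $\A$-quasiconvex, since $(w,0)$ is $\At$-free whenever $w$ is $\A$-free, and $h^\#=F^\#(\cdot,0)$. If $\nu$ satisfies~(ii$'$), the claim follows. If $\nu$ satisfies~(ii), apply Lemma~\ref{lem:qc}(b) to $\At$ and $F$, and restrict the resulting sublinear function to $V\times\{0\}$. This gives a sublinear $q\le h^\#$ with equality on $\Lambda$, and the claim follows from~(ii) for $h$ and $q$.

Proposition~\ref{prop:bdry} for $\At$, together with~\eqref{eq:lift}, now shows that $\nu\in\Ybf_\A(\Omega)$. The last assertion of the theorem is Proposition~\ref{prop:bdry} for $\A$ itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
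The operator $\curl$ has constant rank, with $\ker\Abb(\xi)=\R^m\otimes\xi$, and its wave cone spans $\R^{m\times d}$. Since $\GY(\Omega;\R^{m\times d})\subset\Ybf_{\curl}(\Omega)$, the necessity of~(iii) and of both versions of~(ii) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:periodic}. Condition~(i) follows from compactness in BV. Conversely, the version of~(ii) with $q$ implies the one with $h^\#$ by Lemma~\ref{lem:qc}(b), and then Proposition~\ref{prop:bdry} applies.
\end{proof}

\section{Block-diagonal gradients and vanishing mass}\label{sc:appl}

Whenever the exact solutions of $\A w=0$ are known, Theorem~\ref{thm:main} can be made explicit. Let $m=m_1+\dots+m_N$ and $d=d_1+\dots+d_N$ with positive summands, and write $x=(x_1,\dots,x_N)$ accordingly. Let
\[
 \mathbb D:=\R^{m_1\times d_1}\oplus\dots\oplus\R^{m_N\times d_N}\subset\R^{m\times d}
\]
be the space of block-diagonal matrices. A function on $\mathbb D$ is \textbf{separately quasiconvex} if it is quasiconvex in each block when the other blocks are fixed. For blocks of size $1\times1$ this means separate convexity, and the following theorem is then the counterpart of~\cite{Mul99,LMM11} in BV.

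\begin{theorem}\label{thm:block}
Let $\nu\in\Ybf(\Omega;\mathbb D)\subset\Ybf(\Omega;\R^{m\times d})$ satisfy $\lambda_\nu(\partial\Omega\setminus\Gamma)=0$. Then $\nu\in\GY(\Omega;\R^{m\times d})$ if and only if \textup{(i)} and \textup{(iii)} of Theorem~\ref{thm:BV} hold and, for $\Lcal^d$-almost every $x\in\Omega$,
\[
 h(\nabla u(x))\le\dpr{h,\nu_x}+\dpr{h^\#,\nu_x^\infty}\lambda_\nu^a(x)
\]
for all Lipschitz and separately quasiconvex $h\colon\mathbb D\to\R$.
\end{theorem}

\begin{proof}
Let $\A$ be the restriction of $\curl$ to $\mathbb D$-valued fields. Its wave cone spans $\mathbb D$, but its rank is not constant if $N\ge2$. Its smooth entire solutions are the sums $w^1(x_1)+\dots+w^N(x_N)$, where $w^i$ is a gradient on $\R^{d_i}$ with values in the $i$-th block. We show that a Lipschitz function $h$ is $\A$-quasiconvex exactly when it is separately quasiconvex.

One implication follows by testing with rescaled periodic gradients in one block. For the other, let $h$ be separately quasiconvex and let $w_j=\sum_iw_j^i$ be a test sequence, so that $w_j^i\toweakstar0$ for each $i$. By uniform approximation it suffices to treat product densities $\phi=\phi_1\otimes\dots\otimes\phi_N$. The functions
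\[
 \Delta_j^i(y):=\int\phi_i(x_i)\bigl[h(y+w_j^i(x_i))-h(y)\bigr]\dd x_i,\qquad y\in\mathbb D,
\]
are uniformly bounded and uniformly Lipschitz. For each $y$ we have $\liminf_j\Delta_j^i(y)\ge0$, by Lemma~\ref{lem:periodic} if $d_i\ge2$ and by Jensen's inequality if $d_i=1$. So their negative parts tend to zero locally uniformly. Now
\[
 \int\phi\,h(z+w_j)\dd x-h(z)=\sum_{i=1}^N\int\phi\,\Delta_j^i\bigl(z+w_j^1+\dots+w_j^{i-1}\bigr)\dd x .
\]
The arguments on the right are bounded in $\Lrm^1_{\mathrm{loc}}$. By Chebyshev's inequality the lower limit is nonnegative, as required.

Suppose that $(Du_j)$ generates $\nu$, and let $v_j$ be the orthogonal projection of $Du_j$ onto $\mathbb D$. Then $|Du_j-v_j|(\Omega)\to0$ and $\A v_j=\curl(v_j-Du_j)$. Hence $\nu\in\Ybf_\A(\Omega)$, and the inequality is condition~(ii$'$) of Theorem~\ref{thm:main}. Conversely, the restriction to $\mathbb D$ of a quasiconvex function of linear growth is $\A$-quasiconvex, hence separately quasiconvex. So the stated conditions imply those of Theorem~\ref{thm:BV}.
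\end{proof}

The second application uses condition~(ii) with $h=0$. For first-order operators and sequences converging to zero in measure, the decomposition below is the vanishing mass theorem of~\cite{GR26}. The last assertion is proved there for first-order operators of constant rank. For constant rank operators of higher order it was known under a bound on the aperture of the cone~\cite{AA26}.

\begin{corollary}
Let $\A$ be arbitrary and $\nu\in\Ybf_\A(\Omega)$. For $\lambda_\nu$-almost every $x\in\Omega\cup\Gamma$, the measure $\nu_x^\infty$ is an average of probability measures on $S_V$ whose barycenters lie in $\Lambda$. In particular, if the measures $\nu_x^\infty$ are carried by a closed convex cone $\mathcal K$ with $\mathcal K\cap\Lambda=\mathcal K\cap(-\mathcal K)=\{0\}$, then $\lambda_\nu(\Omega\cup\Gamma)=0$.
\end{corollary}

\begin{proof}
At $\lambda_\nu^s$-almost every $x\in\Omega\cup\Gamma$, the barycenter of $\nu_x^\infty$ itself lies in $\Lambda$. On $\Gamma$ this is Lemma~\ref{lem:bdry}. In $\Omega$ it holds because the polar of the singular part of an $\A$-free measure takes its values in $\Lambda$, see~\cite[Theorem~1.1]{DPR16}.

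At almost every $x$ with $\lambda_\nu^a(x)>0$, condition~(ii) of Theorem~\ref{thm:main} with $h=0$ gives $\dpr{q,\nu_x^\infty}\ge0$ for all sublinear $q$ that are nonnegative on $\Lambda$. For an arbitrary closed cone, this property is equivalent to the asserted decomposition by the Hahn--Banach argument in~\cite[Propositions~2.3 and~2.5]{GR26}.

Finally, a probability measure on $\mathcal K\cap S_V$ has its barycenter in $\mathcal K\setminus\{0\}$, which is disjoint from $\Lambda$. So no measure carried by $\mathcal K$ has such a decomposition.
\end{proof}

\end{document}
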